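\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Lsym}{L_{\mathrm{fin}}(1,\pi,\mathrm{sym}^2)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Fourier trace formulas of cubic level]{The Fourier Trace Formulas of Cubic Level from One Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pi, Wang and Zhang derived Petersson's formula for newforms of level $N^3$, $N$ square-free, and its twist by the root number from the relative trace formula and the theory of simple supercuspidal representations. We show that the two formulas are the Fourier expansions at $\infty$ and at $0$ of a single Poincar\'e series, which lies in the new space because two finite sums vanish. The same construction yields their Kuznetsov formula.
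\end{abstract}
\maketitle

\section{Introduction}

The Fourier trace formulas of Petersson and Kuznetsov turn a spectral average of Fourier coefficients into a sum of Kloosterman sums. Classically the average runs over all forms of a given level, while applications to $L$-functions call for the newforms alone. For cubic level, Pi, Wang and Zhang \cite{PWZ} found newform formulas as short as the classical ones. This note gives them a short classical proof.

Fix an integer $k>1$ and a square-free integer $N\geq1$. Denote by $\mathcal A(2k,N^3)$ the set of cuspidal automorphic representations $\pi$ of $PGL_2(\mathbb A_\Q)$ generated by holomorphic newforms of weight $2k$ and level $N^3$. Write $\lambda_\pi(n)$ for the normalized Hecke eigenvalues and $\epsilon(\pi)$ for the root number. Let $\delta(m,n)$ be the Kronecker symbol, $\varphi$ Euler's function and $S(m,n;c)$ the Kloosterman sum. For $c\in\Z$ put
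\[
A_N(c)=\prod_{p\mid N}A_p(c),\qquad
A_p(c)=\begin{cases}p-1,&p\mid c,\\-1,&p\nmid c.\end{cases}
\]

\begin{thm}[{\cite[Theorem 1.1]{PWZ}}]\label{thm:P}
For positive integers $m,n$ with $(mn,N)=1$,
\begin{multline}\label{eq:first}
\sum_{\pi\in\mathcal A(2k,N^3)}\frac{\lambda_\pi(m)\lambda_\pi(n)}{\Lsym}
=\delta(m,n)\frac{(2k-1)N^2\varphi(N)}{2\pi^2}\\
+\frac{(-1)^k(2k-1)}{\pi}\sum_{c\geq1}\frac{A_N(c)}{c}S(m,n;N^2c)
J_{2k-1}\Big(\frac{4\pi\sqrt{mn}}{N^2c}\Big).
\end{multline}
If $N>1$, and $\overline N$ denotes the inverse of $N$ modulo $c$, then also
\begin{multline}\label{eq:second}
\sum_{\pi\in\mathcal A(2k,N^3)}\epsilon(\pi)\frac{\lambda_\pi(m)\lambda_\pi(n)}{\Lsym}\\
=\frac{(2k-1)N^{3/2}}{\pi}\sum_{\substack{c\geq1\\(c,N)=1}}
\frac{S(\overline N^3m,n;c)}{c}J_{2k-1}\Big(\frac{4\pi\sqrt{mn}}{N^{3/2}c}\Big).
\end{multline}
\end{thm}

\begin{remark}
The condition $N>1$ is tacit in \cite{PWZ} and explicit in \cite{PQ}. It is necessary. For $N=1$ every root number is $(-1)^k$, so \eqref{eq:first} shows that \eqref{eq:second} needs the extra term $(-1)^k\delta(m,n)(2k-1)/(2\pi^2)$.
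\end{remark}

The proof in \cite{PWZ} is adelic. It uses the classification of the representations of conductor $p^3$ and their matrix coefficients \cite{KL}, evaluates the local orbital integrals case by case, and then sums over the cuspidal parameters. The later formulas with prescribed local components \cite{Hu,HPY,DS} are also adelic.

Formula \eqref{eq:first} can also be extracted from general sieves for newforms. Rouymi \cite{Ro}, following Iwaniec, Luo and Sarnak \cite{ILS}, treated prime power level by orthogonalizing the oldforms. The shortest earlier route known to us, and the closest to ours, is Nelson's \cite{Ne}. For cubefull level he writes the projector onto the new space as a product of alternating sums of four projectors. This rests on a composition law for those projectors, proved by factoring one congruence group as a product of two others. Several primes are handled through representations of $SL_2(\Q_p)$ and the Chinese remainder theorem. Pi and Qi \cite[\S2.2]{PQ} note that \eqref{eq:first} follows from such results, and single out \eqref{eq:second} as the new formula of \cite{PWZ}.

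We construct no projector and no local test function. The right side of \eqref{eq:first} is, up to a normalizing factor, the $n$-th Fourier coefficient of a Poincar\'e series $Q$ whose terms are weighted by $A_N$. We check directly that $Q$ is orthogonal to the oldforms $f(z)$ and $f(pz)$. The reasons are, respectively,
\[
\sum_{c\bmod p}A_p(c)=0
\qquad\text{and}\qquad
S(m,n;c)=0\quad\text{if }p^2\mid c,\ p\mid n,\ p\nmid m.
\]
Thus $Q$ is a combination of newforms. Its expansion at $\infty$ is \eqref{eq:first}, and its expansion at $0$ is \eqref{eq:second}.

Several ingredients are borrowed. The coefficients $\mu(r)/r$ in the definition \eqref{eq:Q} of $Q$ are those of Rouymi and Nelson, and Proposition \ref{prop:Q} could be deduced from Nelson's more general \cite[Theorem 1]{Ne}. Like him, we use only the definition of the old space. Recognizing newforms by the vanishing of two traces goes back at least to Li \cite{Li}, and the vanishing of the Kloosterman sum is classical. Our contribution is the direct verification for $Q$ in Lemma \ref{lem:key}, and the derivation of both formulas from it.

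The argument carries over to Maass forms. Let $\mathcal A(0,N^3)$ be the set of representations generated by Maass newforms of level $N^3$ and trivial character, and let $\frac14+t_\pi^2$ be the Laplace eigenvalue of $\pi$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{PWZ}}]\label{thm:K}
Let $N>1$ and $\eta>0$. Let $h(t)$ be even, holomorphic and $O((1+|t|)^{-2-\eta})$ in the strip $|\operatorname{Im}t|\leq\frac12+\eta$. For positive integers $m,n$ with $(mn,N)=1$,
\begin{multline*}
\sum_{\pi\in\mathcal A(0,N^3)}h(t_\pi)\frac{\lambda_\pi(m)\lambda_\pi(n)}{\Lsym}
=\delta(m,n)\frac{N^2\varphi(N)}{2\pi^2}\int_\R h(t)\tanh(\pi t)\,t\,dt\\
+\frac{i}{\pi}\sum_{c\geq1}\frac{A_N(c)}{c}S(m,n;N^2c)
\int_\R\frac{h(t)\,t}{\cosh(\pi t)}J_{2it}\Big(\frac{4\pi\sqrt{mn}}{N^2c}\Big)dt.
\end{multline*}
\end{thm}

\begin{remark}
The June 2019 version of \cite{PWZ} has $i$ in place of $i/\pi$. A factor $\pi$ is lost there in the integral of $K_{it}^2$; compare \eqref{eq:Kint}. That paper leaves the width of the strip unspecified, and we have taken the usual hypotheses. They are used only to quote the classical formula \eqref{eq:Kuz}.
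\end{remark}

Section \ref{sec:prelim} recalls the classical background, and Section \ref{sec:P} proves Theorem \ref{thm:P}. Section \ref{sec:K}, on which nothing else depends, proves Theorem \ref{thm:K}. Appendix \ref{app} contains the standard computation of the norm of a newform.

\section{Notation and Preliminaries}\label{sec:prelim}

Write $e(z)=e^{2\pi iz}$, and let $z=x+iy$ lie in the upper half-plane $\HH$. For $g=\sm abcd\in SL_2(\R)$ put $(F|g)(z)=(cz+d)^{-2k}F(gz)$. Let $S_{2k}(M)$ be the space of cusp forms of weight $2k$ on $\Gamma_0(M)$, and let $a_n(F)$ be the coefficient of $e(nz)$ in $F$.

\subsection{Newforms}
For cusp forms $F,G$ on a subgroup $\Gamma\ni-1$ of finite index in $\Gamma_0(N^3)$, set
\[
\langle F,G\rangle=\frac1{[\Gamma_0(N^3):\Gamma]}\int_{\Gamma\backslash\HH}F\,\overline G\,y^{2k}\,\frac{dx\,dy}{y^2}.
\]
This does not depend on $\Gamma$. Since conjugate groups have equal covolume, a change of variables gives
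\begin{equation}\label{eq:unitary}
\langle F|g,G|g\rangle=\langle F,G\rangle,\qquad g\in SL_2(\Q).
\end{equation}

The old space in $S_{2k}(N^3)$ is spanned by the forms $f(z)$ and $f(pz)$, where $p\mid N$ and $f\in S_{2k}(N^3/p)$. The new space is its orthogonal complement. By Atkin--Lehner theory \cite{AL}, \cite[\S14.7]{IK}, the new space has the orthogonal basis
\[
f_\pi(z)=\sum_{n\geq1}\lambda_\pi(n)n^{k-1/2}e(nz),\qquad\pi\in\mathcal A(2k,N^3).
\]
Here $\lambda_\pi(n)$ is real and vanishes for $(n,N)>1$, and
\begin{equation}\label{eq:Fricke}
f_\pi|W=(-1)^k\epsilon(\pi)f_\pi,\qquad
W=\begin{pmatrix}0&-N^{-3/2}\\N^{3/2}&0\end{pmatrix}.
\end{equation}
The Rankin--Selberg method (see Appendix \ref{app}) gives
\begin{equation}\label{eq:norm}
\langle f_\pi,f_\pi\rangle=\frac{2N^3}{\pi}\frac{\Gamma(2k)}{(4\pi)^{2k}}\Lsym.
\end{equation}

\subsection{Poincar\'e series}
Fix $m\geq1$ prime to $N$. Put $e_m(z)=e(mz)$, $\Gamma_\infty=\{\pm\sm1b01:b\in\Z\}$ and
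\[
P_M=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}e_m|\gamma.
\]
We quote three facts from \cite[\S\S3.1--3.3]{Iw}. First, as $k>1$, the series converges absolutely and locally uniformly to an element of $S_{2k}(M)$. Second, by unfolding,
\begin{equation}\label{eq:unfold}
\langle F,P_{N^3}\rangle=\frac{\Gamma(2k-1)}{(4\pi m)^{2k-1}}\,a_m(F),\qquad F\in S_{2k}(N^3).
\end{equation}
Third, for $g=\sm abcd\in SL_2(\R)$ with $c>0$, Poisson summation gives
\begin{gather*}
\sum_{j\in\Z}(e_m|g)(z+j)=\sum_{n\geq1}e\Big(\frac{ma+nd}{c}\Big)B_n(c)\,e(nz),\\
B_n(c)=\frac{2\pi(-1)^k}{c}\Big(\frac nm\Big)^{k-1/2}J_{2k-1}\Big(\frac{4\pi\sqrt{mn}}{c}\Big).
\end{gather*}
Summing over $c$ and over $d$ modulo $c$ yields the familiar expansion
\begin{equation}\label{eq:infty}
a_n(P_M)=\delta(m,n)+\sum_{c\geq1,\ M\mid c}S(m,n;c)B_n(c).
\end{equation}

The expansion at $0$ is equally well known (cf.\ \cite{KY}). The coset $\Gamma_0(N^3)W$ consists of the matrices
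\[
\begin{pmatrix}aN^{3/2}&bN^{-3/2}\\cN^{3/2}&dN^{3/2}\end{pmatrix},
\qquad a,b,c,d\in\Z,\quad N^3ad-bc=1.
\]
If $N>1$ then $c\neq0$. The classes modulo $\Gamma_\infty$ then correspond to the pairs $(c,d)$ with $c\geq1$ and $(c,Nd)=1$, and $a\equiv\overline N^3\overline d\pmod c$. The same summation gives
\begin{equation}\label{eq:zero}
a_n(P_{N^3}|W)=\sum_{c\geq1,\ (c,N)=1}S(\overline N^3m,n;c)B_n(N^{3/2}c)\qquad(N>1).
\end{equation}

\section{The Petersson trace formulas for newforms}\label{sec:P}

Define
\begin{equation}\label{eq:Q}
Q=\sum_{r\mid N}\frac{\mu(r)}{r}P_{N^3/r}\in S_{2k}(N^3).
\end{equation}
Both parts of Theorem \ref{thm:P} will be read off from the following identity.

\begin{prop}\label{prop:Q}
The form $Q$ lies in the new space, and
\begin{equation}\label{eq:spectral}
Q=\frac{2\pi^2m^{1/2-k}}{(2k-1)N^3}\sum_{\pi\in\mathcal A(2k,N^3)}\frac{\lambda_\pi(m)}{\Lsym}\,f_\pi.
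\end{equation}
\end{prop}

\subsection{The geometric side}
Write the bottom row of $\gamma\in\Gamma_0(N^2)$ as $(N^2c_\gamma,d_\gamma)$. Then $\gamma\in\Gamma_0(N^3/r)$ if and only if $N/r$ divides $c_\gamma$. For every $c\in\Z$,
\begin{equation}\label{eq:A}
\sum_{r\mid N,\ (N/r)\mid c}\frac{\mu(r)}r=\prod_{p\mid N}\Big(\mathbf 1_{p\mid c}-\frac1p\Big)=\frac{A_N(c)}N.
\end{equation}
So the definition of $P_M$ and the expansion \eqref{eq:infty} give
\begin{align}
Q&=\frac1N\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N^2)}A_N(c_\gamma)\,e_m|\gamma,\label{eq:series}\\
a_n(Q)&=\frac{\varphi(N)}N\delta(m,n)+\frac1N\sum_{c\geq1}A_N(c)S(m,n;N^2c)B_n(N^2c).\label{eq:coeff}
\end{align}

\begin{lemma}\label{lem:key}
Let $p\mid N$, $\sigma=\sm10{N^3/p}1$ and $\tau=\sm1{1/p}01$. Then
\[
\sum_{j=0}^{p-1}Q|\sigma^j=0\qquad\text{and}\qquad\sum_{j=0}^{p-1}Q|\tau^j=0.
\]
\end{lemma}

\begin{proof}
As $\sigma\in\Gamma_0(N^2)$, we may substitute $\gamma\sigma^{-j}$ for $\gamma$. This shows that $Q|\sigma^j$ is the series \eqref{eq:series} with $A_N(c_\gamma)$ replaced by $A_N(c_\gamma-jd_\gamma N/p)$. As $j$ varies, the argument is constant modulo $N/p$. It runs through all classes modulo $p$, because $p\nmid d_\gamma N/p$. Since $\sum_{c\bmod p}A_p(c)=0$, the first sum vanishes term by term.

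The second sum is $p\sum_{p\mid n}a_n(Q)e(nz)$. Let $p\mid n$, so that $n\neq m$. By \eqref{eq:coeff} it suffices to show that
\[
S(m,n;c)=\sum_{a\in(\Z/c\Z)^\times}e\Big(\frac{ma+n\overline a}{c}\Big)
\]
vanishes when $p^2\mid c$. The shift $a\mapsto a+c/p$ permutes $(\Z/c\Z)^\times$, since $c/p$ and $c$ have the same prime factors. It fixes $\overline a$ modulo $c/p$, hence $n\overline a$ modulo $c$. Therefore $S(m,n;c)=e(m/p)S(m,n;c)$, and $e(m/p)\neq1$.
\end{proof}

\subsection{The spectral side}
\begin{proof}[Proof of Proposition \ref{prop:Q}]
Let $p\mid N$ and $f\in S_{2k}(N^3/p)$. Since $f|\sigma=f$, Lemma \ref{lem:key} and \eqref{eq:unitary} give
\[
p\,\langle Q,f\rangle=\sum_{j=0}^{p-1}\langle Q|\sigma^j,f\rangle=0.
\]
The form $f(pz)$ is fixed by $\tau$, so it is orthogonal to $Q$ in the same way. Hence $Q$ is new, and $Q=\sum_\pi\langle Q,f_\pi\rangle f_\pi/\langle f_\pi,f_\pi\rangle$. The terms of \eqref{eq:Q} with $r>1$ are old, so $\langle Q,f_\pi\rangle=\langle P_{N^3},f_\pi\rangle$. Inserting \eqref{eq:unfold} and \eqref{eq:norm} gives \eqref{eq:spectral}.
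\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}
Take the $n$-th Fourier coefficient of \eqref{eq:spectral}, insert \eqref{eq:coeff}, and multiply by
\[
\frac{(2k-1)N^3}{2\pi^2}\Big(\frac mn\Big)^{k-1/2}.
\]
The result is \eqref{eq:first}.

Now let $N>1$. For $r\mid N$ we have $W\sm1{1/r}01W^{-1}=\sm10{-N^3/r}1\in\Gamma_0(N^3/r)$, so $P_{N^3/r}|W$ has period $1/r$. Since $(n,N)=1$, its $n$-th coefficient vanishes unless $r=1$. Thus
\[
a_n(Q|W)=a_n(P_{N^3}|W).
\]
Evaluate the left side by \eqref{eq:spectral} and \eqref{eq:Fricke}, and the right side by \eqref{eq:zero}. The two signs $(-1)^k$ cancel, and multiplying by the same factor as before gives \eqref{eq:second}.\qed

\section{The Kuznetsov trace formula for newforms}\label{sec:K}

In this section $N>1$, the action and the inner product are those of weight $0$, and $M$ is one of the levels $N^3/r$ with $r\mid N$. For an automorphic form $u$ of eigenvalue $\frac14+t^2$, let $\rho_n(u)$ be the coefficient of $\sqrt y\,K_{it}(2\pi|n|y)e(nx)$. The newform $u_\pi$ with $\rho_1(u_\pi)=1$ has $\rho_n(u_\pi)=\lambda_\pi(n)\in\R$ for $n\geq1$, and by Appendix \ref{app}
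\begin{equation}\label{eq:norm0}
\langle u_\pi,u_\pi\rangle=\frac{N^3\Lsym}{2\cosh(\pi t_\pi)}.
\end{equation}

Put
\begin{align*}
\mathcal C_M&=\sum_u\frac{h(t_u)}{\cosh(\pi t_u)}\,\overline{\rho_m(u)}\rho_n(u),\\
\mathcal E_M&=\frac1{4\pi}\sum_{\mathfrak a}\int_\R\frac{h(t)}{\cosh(\pi t)}\,
\overline{\rho_m\big(E_{\mathfrak a}(\cdot,\tfrac12+it)\big)}\rho_n\big(E_{\mathfrak a}(\cdot,\tfrac12+it)\big)\,dt.
\end{align*}
Here $u$ runs over an orthonormal basis of Maass cusp forms in $L^2(\Gamma_0(M)\backslash\HH,y^{-2}dx\,dy)$, and $E_{\mathfrak a}$ over the Eisenstein series at the cusps of $\Gamma_0(M)$. The classical Kuznetsov formula \cite[Theorem 16.3]{IK} states that
\begin{multline}\label{eq:Kuz}
\mathcal C_M+\mathcal E_M=\frac{\delta(m,n)}{\pi^2}\int_\R h(t)\tanh(\pi t)\,t\,dt\\
+\frac{2i}\pi\sum_{c\geq1,\ M\mid c}\frac{S(m,n;c)}c\int_\R\frac{h(t)\,t}{\cosh(\pi t)}J_{2it}\Big(\frac{4\pi\sqrt{mn}}c\Big)dt.
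\end{multline}
Multiply this identity for $M=N^3/r$ by $N^3\mu(r)/(2r)$ and sum over $r\mid N$. By \eqref{eq:A}, the right side becomes that of Theorem \ref{thm:K}. It remains to compute the left side.

\subsection{The cuspidal spectrum}
Fix $t$, and let $V_M$ be the space of cusp forms of level $M$ and eigenvalue $\frac14+t^2$. Put $R_M=\sum_u\overline{\rho_m(u)}\,u$, summed over an orthonormal basis of $V_M$ as above. Choose $\psi\in C_c^\infty(0,\infty)$ with
\[
\int_0^\infty\overline{\psi(y)}K_{it}(2\pi my)y^{-3/2}dy=1,
\]
and define $P_M$ and $Q$ as before, with $\psi(y)e(mx)$ in place of $e_m$. These are bounded smooth functions. For every $l\in\Z$, the coefficient of $e(lx)$ in $P_M$ is $\delta(m,l)\psi(y)$ plus a linear combination of the sums $S(m,l;c)$ with $M\mid c$ \cite[\S3.4]{Iw2}. So the proof of Lemma \ref{lem:key} applies unchanged, and $Q$ is again orthogonal to the oldforms.

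By unfolding, $P_M-R_M$ is orthogonal to $V_M$. It is $\Gamma_0(M)$-invariant, and averaging over $\Gamma_0(N^3)\backslash\Gamma_0(M)$ maps $V_{N^3}$ into $V_M$, so it is also orthogonal to $V_{N^3}$. Hence $\sum_{r\mid N}\mu(r)r^{-1}R_{N^3/r}$ is orthogonal to the oldforms in $V_{N^3}$. As it differs from $R_{N^3}$ by an oldform, it is the projection of $R_{N^3}$ to the new space, namely $\sum_{t_\pi=\pm t}\lambda_\pi(m)u_\pi/\langle u_\pi,u_\pi\rangle$. Apply $\rho_n$, multiply by $h(t)/\cosh(\pi t)$ and sum over the eigenvalues. By \eqref{eq:norm0},
\begin{equation}\label{eq:cusp}
\frac{N^3}2\sum_{r\mid N}\frac{\mu(r)}r\,\mathcal C_{N^3/r}
=\sum_{\pi\in\mathcal A(0,N^3)}h(t_\pi)\frac{\lambda_\pi(m)\lambda_\pi(n)}{\Lsym}.
\end{equation}

\subsection{The continuous spectrum}
Regard a cusp $\mathfrak a$ as a $\Gamma_0(M)$-orbit of reduced fractions $a/c\in\Q\cup\{1/0\}$. The number $v=(c,M)$ and the class of $ac/v$ modulo $(v,M/v)$ form a complete set of invariants of the orbit, and its width is $w=M/(M,v^2)$; see \cite[\S2.4]{Iw}. For $\operatorname{Re}s>1$,
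\[
E_{\mathfrak a}(z,s)=w^{-s}\sum_{a/c\in\mathfrak a}\frac{y^s}{|cz-a|^{2s}}.
\]
The two observations below extend to $\operatorname{Re}s=\frac12$ by analytic continuation.

Suppose that $p^2\mid v$ for some $p\mid N$. Since $M\mid N^3$, the divisor $(v,M/v)$ of $c$ is square-free, so it divides $c/p$. The fraction $(a+c/p)/c$ is therefore reduced and has the same invariants as $a/c$. Thus $E_{\mathfrak a}$ has period $1/p$, and $\rho_m(E_{\mathfrak a})=0$.

For the remaining cusps $v\mid N$. Then $(c,M)=v$ is equivalent to $(c,N^2)=v$, and we have $(v,M/v)=v$ and $w=M/v^2$. These orbits are thus the same for every $M$, and $E_{\mathfrak a}(z,s)$ depends on $M$ only through the factor $M^{-s}$.

It follows that $\mathcal E_{N^3/r}=r\,\mathcal E_{N^3}$, whence
\[
\sum_{r\mid N}\frac{\mu(r)}r\,\mathcal E_{N^3/r}=\mathcal E_{N^3}\sum_{r\mid N}\mu(r)=0.
\]
Together with \eqref{eq:cusp}, this proves Theorem \ref{thm:K}.\qed

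\appendix
\section{The Rankin--Selberg computation}\label{app}

We verify \eqref{eq:norm} and \eqref{eq:norm0} by the usual argument (cf.\ \cite[Lemma 2.5]{ILS}). A superscript $(N)$ means that the Euler factors at $p\mid N$ are omitted.

\subsection{The residue}
Since $\lambda_\pi(n)=0$ for $(n,N)>1$, the Hecke relations give
\[
D(s):=\sum_{n\geq1}\frac{\lambda_\pi(n)^2}{n^s}
=\frac{\zeta^{(N)}(s)}{\zeta^{(N)}(2s)}L^{(N)}(s,\pi,\mathrm{sym}^2).
\]
The Eisenstein series $E_\infty(z,s)$ of $\Gamma_0(N^3)$ has residue $1/V$ at $s=1$, where $V=\frac\pi3N^3\prod_{p\mid N}(1+p^{-1})$ is the covolume. From $\zeta(2)=\pi^2/6$ we get
\[
V\operatorname*{Res}_{s=1}D(s)=\frac{2N^3}\pi L^{(N)}(1,\pi,\mathrm{sym}^2).
\]
By unfolding, the integrals of $y^{2k}|f_\pi|^2$ and $|u_\pi|^2$ against $E_\infty(z,s)$ are, respectively,
\[
\frac{\Gamma(s+2k-1)}{(4\pi)^{s+2k-1}}D(s)
\qquad\text{and}\qquad
\frac{2D(s)}{(2\pi)^s}\int_0^\infty K_{it_\pi}(y)^2y^{s-1}dy.
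\]
Take residues at $s=1$, using in the second case \cite[6.576.4]{GR}
\begin{equation}\label{eq:Kint}
\int_0^\infty K_{it}(y)^2dy=\frac{\pi^2}{4\cosh(\pi t)}.
\end{equation}
This gives \eqref{eq:norm} and \eqref{eq:norm0} with $L^{(N)}$ in place of $L_{\mathrm{fin}}$.

\subsection{The ramified Euler factors}
If the symmetric square is defined by its Euler product away from $N$, as in \cite{PQ}, nothing more is needed. Otherwise we must check that its factor at $p\mid N$ is $1$.

The Langlands parameter $\phi$ of $\pi_p$ has trivial determinant and conductor exponent $3$. It is irreducible, because $\chi\oplus\chi^{-1}$ and the twists of the Steinberg parameter have exponent even or equal to $1$. Now $\mathrm{sym}^2\phi$ is the trace zero part of $\operatorname{End}(\phi)$. Suppose that it had non-zero inertia invariants. A Frobenius eigenvector among them would be a non-scalar isomorphism $\phi\simeq\phi\otimes\omega$ with $\omega$ unramified. Schur's lemma gives $\omega\neq1$, and determinants give $\omega^2=1$. But for an unramified additive character one has
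\[
\epsilon(\phi\otimes\omega)=\omega(p)^3\epsilon(\phi)=-\epsilon(\phi)
\]
by \cite[(3.4.6)]{Ta}, a contradiction. Hence $L_{\mathrm{fin}}(s,\pi,\mathrm{sym}^2)=L^{(N)}(s,\pi,\mathrm{sym}^2)$.

\end{document}
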